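\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\title[Hyperk\"ahler metrics via the inverse function theorem]
{Hyperk\"ahler metrics near Lagrangian submanifolds via the inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Feix and Kaledin, Mayrand proved that a holomorphic
symplectic manifold is hyperk\"ahler near a complex Lagrangian submanifold
whenever its symplectic form admits a suitable deformation.
We give a short proof that does not construct a twistor space.
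One application of the inverse function theorem attaches to each point a
holomorphic annulus in the Lagrangian submanifold, and the three K\"ahler forms
are read off from the Laurent expansion of a single pullback.
We also derive Mayrand's two theorems on symplectic realizations of holomorphic
Poisson manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ is hyperk\"ahler \cite{calabi} if it is K\"ahler for
three complex structures $I,J,K$ with $IJK=-1$.
The K\"ahler forms $\omega_I=g(I\cdot,\cdot)$, $\omega_J$, $\omega_K$ determine
the whole structure, and $\omega_J+i\omega_K$ is holomorphic symplectic for $I$.
A basic problem is to go backwards: given a holomorphic symplectic form
$\Omega_0=\omega_J+i\omega_K$ on a manifold $M$, find $\omega_I$.
Feix \cite{feix} and Kaledin \cite{kaledin} solved it near the zero section of
$T^*X$, for $X$ a real-analytic K\"ahler manifold.
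Mayrand \cite{mayrand} solved it near any complex Lagrangian submanifold
$X\subset M$ along which $\Omega_0$ can be suitably deformed, and applied this to
symplectic groupoids.

Mayrand's proof, the only one we know of, follows Feix in building the twistor
space.
It integrates an almost complex structure by the Newlander--Nirenberg theorem,
constructs an anti-holomorphic involution, glues two copies of the resulting
manifold, checks that the gluing is Hausdorff, and computes a normal bundle using
Grothendieck's splitting theorem.
The metric then comes from the twistor correspondence \cite[\S3(F)]{HKLR}, which
in turn rests on Kodaira's deformation theory of compact submanifolds
\cite{kodaira}.

The proof given here needs none of these steps.
Its tools are the holomorphic Frobenius and Darboux theorems and the inverse
function theorem in Banach spaces.
Let $\omega^c$ be the holomorphic extension of the K\"ahler form of $X$ to a
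neighbourhood of the diagonal in $X\times\bar X$.
To each point $m\in M$ near $X$ we attach a holomorphic map $u_m$ from an annulus
to $X$, and we put
\[
\gamma_\zeta(m)=\bigl(u_m(\zeta),\,u_m(-1/\bar\zeta)\bigr)\in X\times\bar X.
\]
The equation defining $u_m$ ensures that $\gamma_\zeta^*\omega^c$ has a simple
pole at $\zeta=0$ with residue $\Omega_0/2i$.
The symmetry of $\gamma$ then forces
\begin{equation}\label{key}
\gamma_\zeta^*\omega^c=\frac{\Omega_0}{2i\zeta}+\omega_I+\frac{\zeta\,\bar\Omega_0}{2i}
\end{equation}
for a real form $\omega_I$, which is the form we want.
The equation is easy to solve because, in the right coordinates, its
linearization just cuts a Laurent series in two.
The complex structures $J$ and $K$ are pulled back from $X\times\bar X$ by
$\gamma_i$ and $\gamma_{-1}$, so they are automatically integrable.

The ideas behind this argument are twistorial, and several are borrowed.
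The curves $\zeta\mapsto\gamma_\zeta(m)$ are pieces of real twistor lines, the
passage to \eqref{key} is the Liouville argument of \cite{HKLR}, and the use of
$X\times\bar X$ goes back to \cite{feix}.
Our equation is a version of the auxiliary field equations of projective
superspace, which ask that $\zeta$-dependent Darboux coordinates be regular at
$\zeta=0$.
These are treated formally by Lindstr\"om--Ro\v{c}ek \cite[\S\S1, 3]{LR} and, for
cotangent bundles, by Gates--Kuzenko \cite{GK}.
In other settings, hyperk\"ahler metrics have been obtained from
Riemann--Hilbert problems \cite{GMN,FZ}, and twistor lines from the implicit
function theorem in loop spaces \cite{HHT}.
Our contribution is the choice of unknown and of coordinates that turns these
ideas into a short and complete proof of Mayrand's theorem.

\subsection{Statement of results}

Let $(M,\Omega_0)$ be a holomorphic symplectic manifold of complex dimension
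$2n$, and let $\iota:X\hookrightarrow M$ be a complex Lagrangian submanifold.
Neither is assumed compact.
A \defn{deformation of $\Omega_0$ along $X$} is a family of complex $2$-forms
$\Omega_\zeta$, equal to $\Omega_0$ at $\zeta=0$, whose coefficients are
real-analytic near $X\times\{0\}\subset M\times\C$ and holomorphic in $\zeta$,
and which satisfies
\[
d\Omega_\zeta=0,\qquad \Omega_\zeta^{n+1}=0.
\]
These two equations hold for any form that is holomorphic symplectic for some
complex structure on $M$ (cf.\ \cite{BDV}).
The definition therefore includes the real-analytic deformations of holomorphic
symplectic structures of \cite{mayrand}.

The three theorems below are those of \cite[\S1.1]{mayrand}.
The first is the main one.

\begin{maintheorem}[Mayrand]\label{main}
Let $\omega$ be a K\"ahler form on $X$, and let $\Omega_\zeta$ be a deformation
of $\Omega_0$ along $X$ with $\iota^*\Omega_\zeta=2i\zeta\omega$.
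Then some neighbourhood of $X$ in $M$ carries a hyperk\"ahler structure with
$\omega_J+i\omega_K=\Omega_0$ and $\iota^*\omega_I=\omega$.
\end{maintheorem}

We prove this in \S\ref{proof}, after two elementary lemmas in \S\ref{prelim}.

Now let $(X,\sigma)$ be a holomorphic Poisson manifold.
By a \defn{symplectic realization} we mean $(M,\Omega_0)$ and $\iota$ as above,
together with a holomorphic Poisson submersion $s:M\to X$ such that
$s\circ\iota=\mathrm{id}$.
The source map of a holomorphic symplectic groupoid is an example.

\begin{maintheorem}[Mayrand]\label{realization}
Let $\alpha(\zeta)=\sum_{k\ge1}\alpha_k\zeta^k$ be a real-analytic family of
$(1,1)$-forms on $X$, defined for small $\zeta$, such that
\begin{equation}\label{hitchin}
d\alpha+\tfrac12\partial\, i_\sigma(\alpha\wedge\alpha)=0.
\end{equation}
Assume that $\omega=\alpha_1$ is K\"ahler, and that $\alpha_{2k+1}=0$ and
$i_\sigma(\alpha_{2k}\wedge\omega)=0$ for $k\ge1$.
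Then the conclusion of Theorem \ref{main} holds for every symplectic realization
of $(X,\sigma)$.
\end{maintheorem}

\begin{remark}
The statement in \cite{mayrand} has a further invertibility hypothesis.
We do not need it, since Theorem \ref{main} only involves a neighbourhood of
$X\times\{0\}$.
\end{remark}

\begin{example}
Taking $\sigma=0$, $M=T^*X$ and $\alpha=\zeta\omega$ gives the existence theorem
of Feix and Kaledin.
\end{example}

\begin{maintheorem}[Mayrand]\label{surface}
If $(X,\sigma)$ is a compact holomorphic Poisson surface, then the conclusion of
Theorem \ref{main} holds for every symplectic realization and every
real-analytic K\"ahler form $\omega$ on $X$.
\end{maintheorem}

These two applications are derived in \S\ref{applications}.
There the constructions are Mayrand's, and we only shorten the verifications.

\section{Holomorphic symplectic forms}\label{prelim}

We regard a bilinear form $b$ also as the map $v\mapsto b(v,\cdot)$.

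\subsection{Triples}

The first lemma is classical linear algebra (cf.\ \cite[Lemma 6.8]{hitchin-self}).

\begin{lemma}\label{triple}
Let $\omega_I,\omega_J,\omega_K$ be real $2$-forms such that
$\omega_J+i\omega_K$, $\omega_K+i\omega_I$ and $\omega_I+i\omega_J$ are
holomorphic symplectic for complex structures $I$, $J$ and $K$, respectively.
Then they are the K\"ahler forms of the pseudo-hyperk\"ahler metric
$g=-\omega_II$.
\end{lemma}

\begin{proof}
The three real forms are symplectic.
Since the complex forms have type $(2,0)$, we have
\[
\omega_J=\omega_KI,\qquad \omega_K=\omega_IJ,\qquad \omega_I=\omega_JK.
\]
Substituting these into one another gives $KJI=1$, and taking inverses gives
$IJK=-1$.
Hence $\omega_II=\omega_JKI=\omega_JJ$, and likewise $\omega_JJ=\omega_KK$.
This says that $gI=\omega_I$, $gJ=\omega_J$ and $gK=\omega_K$.
Finally, $g=-\omega_I\omega_K^{-1}\omega_J$ is symmetric, because its transpose
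is $\omega_J\omega_K^{-1}\omega_I=\omega_JJ^{-1}=g$.
\end{proof}

\subsection{Darboux charts}

Let $\Theta=\sum_j dp_j\wedge dq_j$ be the standard form on
$\C^{2n}=\{(q,p)\}$, and let $\Omega_\zeta$ be a deformation of $\Omega_0$ along
$X$.
A \defn{Darboux chart} is a real-analytic family of maps
$F_\zeta:W\to\C^{2n}$, defined on an open set $W\subset M$ and holomorphic in
$\zeta$ on a disc centred at $0$, such that each $F_\zeta$ is an open embedding
with $F_\zeta^*\Theta=\Omega_\zeta$.

\begin{lemma}\label{darboux}
Each $x\in X$ lies in a Darboux chart with $F_\zeta(x)=0$.
For any Darboux charts $F$ and $F'$, the map $F_0$ is holomorphic, and
$G_\zeta=F_\zeta\circ(F'_\zeta)^{-1}$ is jointly holomorphic in its argument and
in $\zeta$.
\end{lemma}

\begin{proof}
Identify $(M,x)$ locally with $(\R^{4n},0)$ and continue $\Omega_\zeta$
holomorphically to a neighbourhood of $0$ in $\C^{4n}$.
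The continued forms are closed and have rank $2n$ near the origin, so their
kernels are involutive.
The holomorphic Frobenius theorem, with $\zeta$ as an extra variable, gives a
holomorphic family of submersions to $\C^{2n}$ whose fibres are the leaves.
Being closed, the forms descend to a holomorphic family of symplectic forms on an
open set of $\C^{2n}$.
The Darboux theorem, whose proof by Moser's method is holomorphic in parameters,
makes this family equal to $\Theta$.
After a translation and restriction to $\R^{4n}$, we have
$F_\zeta^*\Theta=\Omega_\zeta$ and $F_\zeta(x)=0$.
As $\Omega_0^n\wedge\bar\Omega_0^n\neq0$, the map $F_0$ is a local
diffeomorphism, so $F$ is a Darboux chart near $(x,0)$.

A local diffeomorphism that matches two holomorphic symplectic forms also matches
their kernels $T^{0,1}$, and so is holomorphic.
This applies to $F_0$ and to each $G_\zeta$.
Differentiating $F_\zeta=G_\zeta\circ F'_\zeta$ with respect to $\bar\zeta$ then
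gives $\partial G/\partial\bar\zeta=0$.
\end{proof}

\section{Hyperk\"ahler metrics near Lagrangian submanifolds}\label{proof}

In this section we prove Theorem \ref{main}.
We first construct the structure near one point $x\in X$, and then check that the
local structures agree.

Choose holomorphic coordinates $z$ on $X$, centred at $x$, such that
$\omega=\frac i2\sum dz_j\wedge d\bar z_j$ at $x$.
They give holomorphic coordinates $(z,w)$ on $X\times\bar X$, in which the
diagonal is $w=\bar z$ and the exchange of factors is $c(z,w)=(\bar w,\bar z)$.
Real-analytic functions and forms on the diagonal extend uniquely to holomorphic
ones nearby.
The form $\omega=\iota^*\Omega_\zeta/2i\zeta$ is real-analytic, so it extends to
a holomorphic symplectic form $\omega^c$.
Since $\omega$ is real, $c^*\omega^c=\overline{\omega^c}$.

Take a Darboux chart $F$ with $F_\zeta(x)=0$, and let $\Phi_\zeta(z,w)$ be the
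holomorphic extension of $F_\zeta|_X$.
The hypothesis $\iota^*\Omega_\zeta=2i\zeta\omega$ becomes
\begin{equation}\label{pullback}
\Phi_\zeta^*\Theta=2i\zeta\,\omega^c.
\end{equation}

\begin{lemma}\label{normal}
The chart can be chosen so that $\Phi_\zeta(z,w)=(z,\zeta w)+O(|z|^2+|w|^2)$.
\end{lemma}

\begin{proof}
Since $F_0|_X$ is holomorphic, $\Phi_0$ does not depend on $w$.
Hence the derivative of $\Phi_\zeta$ at the origin is $B_\zeta D_\zeta$, where
$D_\zeta(z,w)=(z,\zeta w)$ and the matrix $B_\zeta$ is holomorphic in $\zeta$.
At the origin, \eqref{pullback} reads
\[
D_\zeta^*B_\zeta^*\Theta=\zeta\sum dw_j\wedge dz_j=D_\zeta^*\Theta.
\]
So $B_\zeta^*\Theta=\Theta$ for $\zeta\ne0$, and by continuity for $\zeta=0$.
Replace $F_\zeta$ by $B_\zeta^{-1}F_\zeta$.
\end{proof}

Fix $0<\e<\frac12$ and $\delta>0$ such that $F$, $\Phi$ and $\omega^c$ are
defined for $|\zeta|<3\e$ and $|z|,|w|<2\delta$, where $|\cdot|$ is the maximum
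norm.
Consider the regions
\[
A=\{\e<|\zeta|<1/\e\},\qquad R=\{\e<|\zeta|<2\e\},\qquad E=\{|\zeta|>\e\},
\]
and write $H^\infty$ for bounded holomorphic functions with the supremum norm.
We use two operators.
The first is the real-linear isometry of $H^\infty(A)$ given by
\[
u^*(\zeta)=\overline{u(-1/\bar\zeta)}.
\]
The second is the truncation
\[
P:H^\infty(R)\longrightarrow H^\infty(E),\qquad
\sum_{k\in\mathbb Z}f_k\zeta^k\longmapsto\sum_{k\le0}f_k\zeta^k .
\]
It is bounded.
Indeed, Cauchy's estimate $|f_k|\le(2\e)^{-k}\|f\|$ shows that the discarded part
is at most $\|f\|$ on $|\zeta|=\e$, so $\|Pf\|\le2\|f\|$ by the maximum
principle.

For $u\in H^\infty(A,\C^n)$ with $\|u\|<\delta$, define
\[
\Psi(u)=P\bigl[\Phi_\zeta\bigl(u(\zeta),u^*(\zeta)\bigr)\bigr]\in H^\infty(E,\C^{2n}).
\]

\begin{lemma}\label{ift}
The map $\Psi$ restricts to a diffeomorphism from an open neighbourhood
$\mathcal U$ of $0$ onto an open neighbourhood of $0$.
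\end{lemma}

\begin{proof}
The Taylor series of $\Phi_\zeta$ in $(z,w)$ expresses $\Phi_\zeta(u,u^*)$ as a
convergent power series in $(u,u^*)$ in the Banach algebra $H^\infty(R)$.
So $\Psi$ is a smooth map of real Banach spaces.
By Lemma \ref{normal}, $\Psi(0)=0$ and
\[
d\Psi_0(u)=\bigl(Pu,\;P(\zeta u^*)\bigr).
\]
The first component records the Laurent coefficients $u_k$ with $k\le0$, and the
second records $(-1)^k\bar u_k$ for $k\ge1$.
Thus $d\Psi_0$ has the bounded inverse
\begin{equation}\label{inverse}
(a,b)\longmapsto a-\zeta b^*,
\end{equation}
and the inverse function theorem applies.
\end{proof}

For $m$ in a small neighbourhood $U$ of $x$ in $M$, regard $F_0(m)\in\C^{2n}$ as
a constant function on $E$, and set
\[
u_m=\Psi^{-1}(F_0(m))\in\mathcal U,\qquad
\gamma_\zeta(m)=\bigl(u_m(\zeta),u_m^*(\zeta)\bigr).
\]
The maps $\gamma_\zeta:U\to X\times\bar X$ are smooth and depend holomorphically
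on $\zeta\in A$.
After shrinking $U$, they have the following properties.
\begin{enumerate}
\item[(a)] We have $\gamma_{-1/\bar\zeta}=c\circ\gamma_\zeta$.
This is immediate from the definition.
\item[(b)] The family $h_\zeta=\Phi_\zeta\circ\gamma_\zeta$ extends
holomorphically from $R$ to the disc $|\zeta|<2\e$, with $h_0=F_0$.
This restates the equation $\Psi(u_m)=F_0(m)$.
The extension is smooth in $m$ by Cauchy's formula.
\item[(c)] For $y\in X\cap U$, we have $\gamma_\zeta(y)=(y,y)$.
Indeed, the constant function $u=z(y)$ lies in $\mathcal U$ and gives
$\Phi_\zeta(u,u^*)=F_\zeta(y)$, so $\Psi(u)=F_0(y)$.
\item[(d)] In the holomorphic coordinates $(q,p)=F_0$ on $U$, we have
$\gamma_\zeta=(q-\zeta\bar p,\ \bar q+p/\zeta)$ to first order at $x$.
This follows from \eqref{inverse}.
\end{enumerate}

Let $I$ be the complex structure of $M$, and write $\Omega_0=\omega_J+i\omega_K$
with $\omega_J$ and $\omega_K$ real.

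\begin{lemma}\label{local}
Equation \eqref{key} holds for a real $2$-form $\omega_I$ on $U$ with
$\iota^*\omega_I=\omega$.
After shrinking $U$, the triple $(\omega_I,\omega_J,\omega_K)$ is hyperk\"ahler.
\end{lemma}

\begin{proof}
Expand $\gamma_\zeta^*\omega^c=\sum_k a_k\zeta^k$ on $A$, where the $a_k$ are
complex $2$-forms on $U$.
By \eqref{pullback}, we have $2i\zeta\,\gamma_\zeta^*\omega^c=h_\zeta^*\Theta$ on
$R$.
By (b), the right-hand side is holomorphic for $|\zeta|<2\e$ and equals
$\Omega_0$ at $\zeta=0$.
Hence $a_k=0$ for $k<-1$, and $a_{-1}=\Omega_0/2i$.
By (a), $\gamma_{-1/\bar\zeta}^*\omega^c=\overline{\gamma_\zeta^*\omega^c}$, that
is, $\bar a_k=(-1)^ka_{-k}$.
This proves \eqref{key} with $\omega_I=a_0$ real.
By (c), $\iota^*\gamma_\zeta^*\omega^c=\omega$ for all $\zeta$, so
$\iota^*\omega_I=\omega$.

By (d), $\gamma_i$ and $\gamma_{-1}$ are local diffeomorphisms near $x$.
Let $J$ and $K$ be the respective pullbacks of the complex structure of
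$X\times\bar X$.
Evaluating \eqref{key} at $\zeta=i$ and $\zeta=-1$ gives
\[
\omega_K+i\omega_I=i\,\gamma_i^*\omega^c,\qquad
\omega_I+i\omega_J=\gamma_{-1}^*\omega^c .
\]
These forms are therefore holomorphic symplectic for $J$ and $K$, and Lemma
\ref{triple} applies.
Finally, (d) gives
\[
\omega_I=\tfrac i2\sum\bigl(dq_j\wedge d\bar q_j+dp_j\wedge d\bar p_j\bigr)
\quad\text{at }x,
\]
so the metric is positive definite near $x$.
\end{proof}

It remains to patch.
Carry out the construction a second time, at any point of $X$ and with any
choices, and mark the resulting objects with primes.

\begin{lemma}\label{patch}
We have $\omega_I=\omega_I'$ near every point $y\in X\cap U\cap U'$.
\end{lemma}

\begin{proof}
We may assume that $\e'\le\e$, so that $A\subset A'$.
Regard $u'_m$ as a map $A'\to X$.
Then $\gamma'_\zeta(m)=(u'_m(\zeta),u'_m(-1/\bar\zeta))$, a formula that involves
no coordinates.
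As $m\to y$, the map $u'_m$ tends uniformly to the constant $y$, by (c).
So for $m$ near $y$, its restriction to $A$, written in the coordinates $z$, lies
in $\mathcal U$.
It suffices to show that $\Psi(u'_m)=F_0(m)$, since this gives $\gamma=\gamma'$
near $y$.

The transition map $G$ of Lemma \ref{darboux} is holomorphic near the compact set
$\{(F'_\zeta(y),\zeta):|\zeta|\le2\e'\}$.
For these $\zeta$, the identity $\Phi_\zeta=G_\zeta\circ\Phi'_\zeta$ holds on the
diagonal near $(y,y)$, and hence on a fixed neighbourhood of $(y,y)$.
As $m\to y$, we have $h'_\zeta(m)\to F'_\zeta(y)$ uniformly on $R'$, and so
uniformly on $|\zeta|<2\e'$ by the maximum principle.
Therefore, for $m$ near $y$,
\[
\Phi_\zeta(\gamma'_\zeta(m))=G_\zeta(h'_\zeta(m))\qquad(\zeta\in R'),
\]
and the right-hand side is holomorphic on $|\zeta|<2\e'$ with value
$G_0(F'_0(m))=F_0(m)$ at the origin.
The left-hand side is holomorphic on $\e'<|\zeta|<2\e$, so it has the same
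Laurent series on $R$ as on $R'$.
Applying $P$ gives $\Psi(u'_m)=F_0(m)$.
\end{proof}

Cover $X$ by open sets $U$ as in Lemma \ref{local}, and combine the local forms
$\omega_I$ using a locally finite partition of unity on their union.
By Lemma \ref{patch}, the result coincides with one of the local forms near each
point of $X$.
Together with $\omega_J$ and $\omega_K$, it is therefore hyperk\"ahler on a
neighbourhood of $X$, and it restricts to $\omega$.
This proves Theorem \ref{main}. \qed

\begin{remark}
The proof also covers pseudo-K\"ahler forms.
If $\omega=\frac i2\sum\pm\,dz_j\wedge d\bar z_j$ at $x$, insert the same signs
in $\Theta$.
The metric at $x$ is then $\sum\pm(|dq_j|^2+|dp_j|^2)$, so the signature is
doubled.
\end{remark}

\begin{remark}
The annulus $A$ is symmetric about the unit circle, although $\Omega_\zeta$ is
used only for $|\zeta|<3\e$.
This matters for the normalization.
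Reflecting in a small circle $|\zeta|=r$, as in the gluing of
\cite[\S3]{mayrand}, amounts to replacing $\Omega_\zeta$ by $\Omega_{r\zeta}$,
and leads to $\iota^*\omega_I=r\omega$.
We can always take $r=1$ because the target $X\times\bar X$ of $\gamma_\zeta$
does not depend on $\zeta$.
\end{remark}

\section{Hyperk\"ahler metrics on symplectic realizations}\label{applications}

\subsection{The general case}

We now prove Theorem \ref{realization}, using the conventions of \cite{mayrand}.
Bivectors are viewed as maps from covectors to vectors.
The Poisson structure of $M$ is $\tau=\Omega_0^{-1}$, so that
$s_*\tau s^*=\sigma$.
For a $(1,1)$-form $\alpha$, we have
$\frac12i_\sigma(\alpha\wedge\alpha)=\alpha\sigma\alpha$.

Near $X$ there is a holomorphic target map $t$ \cite[III \S1]{CDW}, which
satisfies
\begin{equation}\label{target}
t\circ\iota=\mathrm{id},\qquad s_*\tau t^*=t_*\tau s^*=0,\qquad t_*\tau t^*=-\sigma.
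\end{equation}
We recall why.
The Hamiltonian vector fields of the functions $s^*f$ span the symplectic
orthogonal of $\ker ds$.
This distribution is involutive because $s$ is Poisson, and it is complementary
to $TX$ because $\ker ds$ is and $X$ is Lagrangian.
Let $t$ be the projection to $X$ along its leaves, defined near $X$.
Then $\{s^*f,t^*g\}=0$, so $\{t^*f,t^*g\}$ is constant along the leaves by the
Jacobi identity.
Its restriction to $X$ is $-\{f,g\}$, because $s^*f-t^*f$ and $s^*g-t^*g$ vanish
on the Lagrangian $X$, and hence so does their bracket.

Following \cite{mayrand}, put $\beta=\alpha+\alpha\sigma\alpha$ and
\[
\Omega_\zeta=\Omega_0+s^*\beta(i\zeta)-t^*\beta(-i\zeta).
\]
The hypotheses on the $\alpha_k$ say that the odd part of $\beta(\zeta)$ is
$\zeta\omega$, so $\iota^*\Omega_\zeta=2i\zeta\omega$.
Let $\eta$ be the $(1,1)$-form $s^*\alpha(i\zeta)-t^*\alpha(-i\zeta)$.
Then \eqref{target} gives
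\[
\Omega_\zeta=\Omega_0+\eta+\eta\tau\eta=(\Omega_0+\eta)\,\tau\,(\Omega_0+\eta),
\]
where the second equality holds because $\tau\Omega_0$ and $\Omega_0\tau$ are the
projections to type $(1,0)$.
Since $\tau$ has rank $2n$, it follows that $\Omega_\zeta^{n+1}=0$.

Differentiating this identity gives $\Omega_\zeta^n\wedge d\Omega_\zeta=0$.
By \eqref{hitchin}, $d\beta=\db(\alpha\sigma\alpha)$ has type $(0,3)$, and hence
so does $d\Omega_\zeta$.
Taking the component of type $(2n,3)$, we get
$\Omega_0^n\wedge d\Omega_\zeta=0$, so $d\Omega_\zeta=0$.
Thus $\Omega_\zeta$ is a deformation of $\Omega_0$ along $X$, and Theorem
\ref{main} applies. \qed

\subsection{Poisson surfaces}

To prove Theorem \ref{surface}, we solve \eqref{hitchin} by Hitchin's method
\cite{hitchin-def}, as in \cite[\S4.3]{mayrand}.
Let $\mathcal G$ be the Green operator of the $\db$-Laplacian $\Delta$ of the
compact K\"ahler surface $(X,\omega)$.
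For a $(0,2)$-form $\psi$, the $(1,1)$-form $\theta=\partial\db^*\mathcal G\psi$
satisfies
\begin{equation}\label{hodge}
d\theta=-\partial\psi,\qquad \db^*\theta=0,\qquad \omega\wedge\theta=0.
\end{equation}
The first identity holds because $\db\db^*\mathcal G\psi=\Delta\mathcal G\psi$
differs from $\psi$ by a harmonic form, which is $\partial$-closed.
The second follows from $\partial\db^*=-\db^*\partial$.
The third follows from the K\"ahler identity $[\db^*,\omega\wedge\cdot]=i\partial$,
since $\omega\wedge\mathcal G\psi$ has type $(1,3)$ and so vanishes.

By the Schauder estimates, $T=\frac12\partial\db^*\mathcal G\,i_\sigma$ is
bounded on forms of class $C^{3,1/2}$.
The implicit function theorem gives a small $(1,1)$-form $e$ of this class,
holomorphic in $\zeta^2$ and zero at $\zeta=0$, with
\[
e=T(\zeta^2\,\omega\wedge\omega+e\wedge e).
\]
Put $\alpha=\zeta\omega+e$.
By \eqref{hodge}, $\omega\wedge e=0$, so $e=T(\alpha\wedge\alpha)$, and
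\eqref{hitchin} follows from \eqref{hodge} again.
Since $e$ is even in $\zeta$ and $\omega\wedge e=0$, the conditions on the
$\alpha_k$ in Theorem \ref{realization} hold.

It remains to check real-analyticity.
From \eqref{hodge} and $\partial_{\bar\zeta}e=0$, we get
\[
(\Delta-\partial_\zeta\partial_{\bar\zeta})\,e
+\tfrac12\db^*\partial\, i_\sigma(\zeta^2\,\omega\wedge\omega+e\wedge e)=0
\]
on the product of $X$ with a disc.
The principal symbol of the linearization at $e$ differs from that of
$\Delta-\partial_\zeta\partial_{\bar\zeta}$ by $O(|e|)$, so it is elliptic for
small $\zeta$.
By Morrey's theorem \cite{morrey}, a $C^3$ solution of a real-analytic
second-order system that is elliptic at this solution is real-analytic.
Hence $\alpha$ is real-analytic, and Theorem \ref{realization} applies. \qed

\end{document}
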